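\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,esint}
\usepackage[T1]{fontenc}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\bddlin}{\mathscr{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\R}{\mathbb{R}}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{Matrix-weighted bounds without convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen used convex body domination to prove mixed $A_2$--$A_\infty$ bounds with matrix weights for Calder\'on--Zygmund operators on functions with values in a Banach space. We give a short proof of this theorem that needs neither convex bodies nor the reverse H\"older inequality. The usual stopping time is applied after a change of coordinates by an average of the weight, and the resulting sum is estimated by the Cauchy--Schwarz inequality, using the number of overlapping cubes as an auxiliary weight.
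\end{abstract}

\maketitle

\section{Introduction}

Treil and Volberg \cite{TV} showed that the Hilbert transform is bounded on the matrix-weighted space $L^2(W)$ exactly when $W\in A_2$. For every Dini--Calder\'on--Zygmund operator $T$, Nazarov et al.~\cite{NPTV} obtained the quantitative bound
\begin{equation}\label{eq:intro}
  \Norm{T}{\bddlin(L^2(W))}\lesssim([W]_{A_2}[W]_{A_\infty}[W^{-1}]_{A_\infty})^{1/2}\lesssim[W]_{A_2}^{3/2},
\end{equation}
and the exponent $3/2$ is now known to be optimal \cite{DPTV}. Hyt\"onen \cite[Theorem 6.2]{Hyt} extended \eqref{eq:intro} to operator-valued kernels and functions with values in $E^n$, where $E$ is any Banach space such that $T$ is bounded on $L^2(\R^d;E)$. His proof has two parts:
\begin{enumerate}
  \item The operator is dominated by a sparse sum of convex bodies. On each cube, one takes the John ellipsoid of such a body, runs a stopping time for each of its $n$ axes, and merges the outcomes. The bodies are defined by duality, and $E$ is reduced to a reflexive space.
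  \item The sparse sum is controlled by a positive operator, whose norm is quoted from \cite[Lemma 5.6]{NPTV}. Estimates of this kind, in \cite{NPTV} and \cite{CUIM}, rest on the sharp reverse H\"older inequality for $A_\infty$ weights \cite{HP}.
\end{enumerate}
Recently, Laukkarinen and Lorist \cite{LL} replaced the John ellipsoid by an Auerbach basis, and showed that sparse domination of a form on scalar functions implies convex body domination. This route to \eqref{eq:intro} still passes through both parts.

The purpose of this note is to prove Hyt\"onen's theorem, stated as Theorem \ref{thm:main} below, with both parts replaced by something more elementary. For the first, we use that $T$ commutes with constant matrices. On each cube, we may therefore apply one ordinary stopping time to the $E^n$-valued function $A^{-1}\vec f$, with an invertible matrix $A$ of our choice. The square root of an average of $W^{-1}$ is a good choice, and the geometry of $\vec f$ plays no role. For the second, we prove an almost orthogonality inequality for scalar weights, Lemma \ref{lem:orth}, directly from the definition of $[w]_{A_\infty}$. Two applications of it produce the two $A_\infty$ factors in \eqref{eq:intro}. The lemma applies to arbitrary cubes, so no passage to adjacent dyadic systems is needed either.

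Several ingredients are borrowed. The argument in Section \ref{sec:local} is that of Lerner and Ombrosi \cite{LO}, which simplifies \cite{Lerner}. Stopping times for a function multiplied by an average of the weight, or by a reducing matrix, were used for square functions by Hyt\"onen, Petermichl and Volberg \cite{HPV} and Isralowitz \cite{Isr}; see also Duong, Li and Yang \cite{DLY} for variations of singular integrals. Lemma \ref{lem:orth} is close to a dual form of the embedding estimates in \cite{NPTV}; for a Carleson embedding with a separate weight on each cube, see \cite[Theorem 4.3]{BBDPW}. Iterating a packing condition to bound moments is familiar from the John--Nirenberg inequality. What we have not found in the literature is the proof of Lemma \ref{lem:orth}, and the resulting derivation of the theorem. We do not reprove convex body domination itself, which has other applications in \cite{Hyt}.

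We use only classical unweighted facts without proof: Lebesgue's differentiation theorem, the Hardy--Littlewood maximal theorem, and the weak $(1,1)$ inequality \eqref{eq:weak}.

\section{A single-scale bound}\label{sec:local}

Cubes are half-open, with sides parallel to the axes. We write $\ell(Q)$ for the side length of $Q$, $\gamma Q$ for its concentric dilate, $\mathscr D(Q)$ for its dyadic subcubes, and $\ave{h}_Q=\fint_Qh$ for the average. The maximal function is $Mh(x):=\sup_{Q\owns x}\fint_Q\|h\|$.

Let $X$ be a Banach space. A \emph{Dini--Calder\'on--Zygmund operator} on $L^2(\R^d;X)$ is a bounded linear operator $T$ such that, for $h\in L^\infty_c(\R^d;X)$,
\begin{equation*}
  Th(x)=\int_{\R^d}K(x,y)h(y)\ud y\qquad\text{for a.e. }x\notin\supp h,
\end{equation*}
where the $\bddlin(X)$-valued kernel satisfies $\|K(x,y)\|\leq c_K\abs{x-y}^{-d}$ and
\begin{equation*}
  \|K(x,y)-K(x',y)\|+\|K(y,x)-K(y,x')\|\leq\omega\Big(\frac{\abs{x-x'}}{\abs{x-y}}\Big)\frac{1}{\abs{x-y}^d}
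\end{equation*}
for $\abs{x-x'}\leq\frac12\abs{x-y}$, with an increasing $\omega$ such that $\int_0^{1/2}\omega(t)\ud t/t<\infty$. We denote by $c_T$ various constants that depend only on $d$, $c_K$, $\omega$ and the $L^2$ norm of $T$. The classical Calder\'on--Zygmund theorem, which holds in every Banach space (see \cite[Section V.3]{GR} or \cite[Section 11.2]{HNVW}), states that
\begin{equation}\label{eq:weak}
  \abs{\{\|Th\|>\lambda\}}\leq\frac{c_T}{\lambda}\Norm{h}{L^1(\R^d;X)},\qquad h\in L^\infty_c(\R^d;X),\quad\lambda>0.
\end{equation}

We also need the standard tail estimate
\begin{equation}\label{eq:tail}
  \int_{(3P)^c}\|K(x,y)-K(z,y)\|\,\|h(y)\|\ud y\leq c_TMh(z),\qquad x,z\in P,
\end{equation}
for any cube $P$. To see it, let $r:=\sqrt d\,\ell(P)$. Where $\abs{y-z}<2r$, the kernel difference is at most $2c_K\ell(P)^{-d}$. Where $2^kr\leq\abs{y-z}<2^{k+1}r$ with $k\geq1$, it is at most $\omega(2^{-k})(2^kr)^{-d}$. Integrating over these regions and using $\sum_k\omega(2^{-k})<\infty$ gives \eqref{eq:tail}.

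The following lemma compares the localised operators $T_Qh:=1_QT(1_{3Q}h)$.

\begin{lemma}\label{lem:local}
For every cube $Q$ and every $h\in L^\infty_c(\R^d;X)$, there is a family $\mathscr P\subset\mathscr D(Q)$ of disjoint cubes such that
\begin{equation*}
  \sum_{P\in\mathscr P}\abs{P}\leq\frac12\abs{Q},\qquad
  \Big\|T_Qh-\sum_{P\in\mathscr P}T_Ph\Big\|\leq c_T1_Q\fint_{3Q}\|h\|\quad\text{a.e.}
\end{equation*}
\end{lemma}

\begin{proof}
Since $3P\subset3Q$ for $P\in\mathscr D(Q)$, we may assume that $h=1_{3Q}h$. Ignoring the trivial case $h=0$, we normalise $\fint_{3Q}\|h\|=1$. By the weak $(1,1)$ bounds for $M$ and $T$, there is $\lambda\leq c_T$ such that
\begin{equation*}
  \Omega:=\{x\in Q:Mh(x)>\lambda\text{ or }\|Th(x)\|>\lambda\}
\end{equation*}
satisfies $\abs{\Omega}\leq2^{-d-2}\abs{Q}$. Let $\mathscr P$ consist of the maximal $P\in\mathscr D(Q)$ with $\abs{P\cap\Omega}>2^{-d-1}\abs{P}$. These cubes cover almost all of $\Omega$, and their total measure is at most $2^{d+1}\abs{\Omega}\leq\frac12\abs{Q}$. Each has a parent in $\mathscr D(Q)$, so that $\abs{P\cap\Omega}\leq\frac12\abs{P}$ by maximality.

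On $Q\setminus\bigcup\mathscr P$, the function to be estimated is $Th$, of norm at most $\lambda$ a.e. On $P\in\mathscr P$, it agrees a.e.\ with
\begin{equation*}
  Th(x)-T(1_{3P}h)(x)=\int_{(3P)^c}K(x,y)h(y)\ud y=:F(x).
\end{equation*}
As $P\not\subset\Omega$, we have $\fint_{3P}\|h\|\leq\lambda$. Hence, by \eqref{eq:weak}, $\|T(1_{3P}h)\|\leq c_T$ outside a set of measure $\frac14\abs{P}$. Since $\abs{P\setminus\Omega}\geq\frac12\abs{P}$, we can pick $z\in P\setminus\Omega$ at which both this bound and the last display hold. Then $\|F(z)\|\leq\lambda+c_T$ and $Mh(z)\leq\lambda$, and \eqref{eq:tail} gives $\|F(x)\|\leq c_T$ for all $x\in P$.
\end{proof}

\section{From single-scale bounds to sparse bounds with matrices}

Let $T$ be a Dini--Calder\'on--Zygmund operator on $L^2(\R^d;E)$. We equip $X=E^n$ with the norm $\|\vec u\|:=(\sum_i\Norm{u_i}{E}^2)^{1/2}$. Acting componentwise, $T$ is a Dini--Calder\'on--Zygmund operator on $L^2(\R^d;E^n)$ with the same constants, so Lemma \ref{lem:local} applies with $c_T$ independent of $n$.

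A matrix $A\in\R^{n\times n}$ acts on $E^n$ by $(A\vec u)_i:=\sum_jA_{ij}u_j$. Writing $\abs{A}_2:=(\sum_{i,j}A_{ij}^2)^{1/2}$ for the Hilbert--Schmidt norm, we have
\begin{equation*}
  \|A\vec u\|\leq\abs{A}_2\|\vec u\|,\qquad T_Q(A\vec f)=AT_Q\vec f,
\end{equation*}
by the Cauchy--Schwarz inequality and linearity, respectively.

A family $\mathscr S$ of cubes is \emph{$\eta$-sparse} if there are pairwise disjoint measurable sets $G_Q\subset Q$, $Q\in\mathscr S$, with $\abs{G_Q}\geq\eta\abs{Q}$. We now iterate Lemma \ref{lem:local}, changing coordinates at each step.

\begin{proposition}\label{prop:sparse}
Let an invertible matrix $A_Q\in\R^{n\times n}$ be given for every cube $Q$, and let $\vec f\in L^\infty_c(\R^d;E^n)$ be supported in a cube $Q_0$. Then there is a countable $\frac123^{-d}$-sparse family $\mathscr S$ such that, for a.e.\ $x\in Q_0$ and all $U\in\R^{n\times n}$,
\begin{equation*}
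  \|UT\vec f(x)\|\leq c_T\sum_{Q\in\mathscr S}1_Q(x)\abs{UA_Q}_2\fint_Q\|A_Q^{-1}\vec f\|.
\end{equation*}
\end{proposition}

\begin{proof}
For $Q\in\mathscr D(Q_0)$, let $\ch(Q)$ be the family given by Lemma \ref{lem:local} for $h=A_{3Q}^{-1}\vec f$, and let $D_Q:=T_Q\vec f-\sum_{P\in\ch(Q)}T_P\vec f$. Since $A_{3Q}^{-1}$ commutes with each $T_P$, the lemma says that
\begin{equation}\label{eq:DQ}
  \|A_{3Q}^{-1}D_Q\|\leq c_T1_Q\fint_{3Q}\|A_{3Q}^{-1}\vec f\|\quad\text{a.e.}
\end{equation}
Put $\mathscr G_0:=\{Q_0\}$, $\mathscr G_{k+1}:=\bigcup_{Q\in\mathscr G_k}\ch(Q)$ and $\mathscr G:=\bigcup_{k\geq0}\mathscr G_k$. The sets $Q\setminus\bigcup\ch(Q)$ show that $\mathscr G$ is $\frac12$-sparse, and hence that $\mathscr S:=\{3Q:Q\in\mathscr G\}$ is $\frac123^{-d}$-sparse.

The sets $\bigcup\mathscr G_k$ decrease and have measure at most $2^{-k}\abs{Q_0}$, so almost every point lies in only finitely many $Q\in\mathscr G$. The sum $\sum_{Q\in\mathscr G}D_Q$ therefore telescopes a.e.\ to $T_{Q_0}\vec f=1_{Q_0}T\vec f$. It remains to write $UD_Q=(UA_{3Q})(A_{3Q}^{-1}D_Q)$ and use \eqref{eq:DQ}.
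\end{proof}

\section{Sums of $A_\infty$ weights over sparse families}

The next lemma involves no operators or matrices. For a locally integrable $w\geq0$, we write $w(R):=\int_Rw$, and let $[w]_{A_\infty}$ be the least $a\geq0$ such that
\begin{equation}\label{eq:Ainfty}
  \int_RM(1_Rw)\leq a\,w(R)\qquad\text{for all cubes }R.
\end{equation}
For fixed $a$, this condition is preserved by sums and nonnegative multiples.

\begin{lemma}\label{lem:orth}
Let $Q_1,\ldots,Q_N$ be an $\eta$-sparse family of cubes, let $a>0$, and let $w_1,\ldots,w_N$ satisfy $[w_j]_{A_\infty}\leq a$. Then
\begin{equation*}
  \int_{\R^d}\Big(\sum_{j=1}^N1_{Q_j}w_j^{1/2}\Big)^2\leq\frac{5\cdot3^d}{\eta^2}\,a\sum_{j=1}^Nw_j(5Q_j).
\end{equation*}
\end{lemma}

\begin{proof}
Number the cubes so that $\ell(Q_1)\leq\dots\leq\ell(Q_N)$, and let $h_j:=\sum_{i\leq j}1_{Q_i}$. As $j$ runs through the indices with $x\in Q_j$, the number $h_j(x)$ takes the successive values $1,2,3,\ldots$ Consequently,
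\begin{equation}\label{eq:count}
  \sum_j\frac{1_{Q_j}}{(a+h_j)^2}\leq\sum_{m=1}^\infty\frac{1}{(a+m)^2}\leq\frac1a,\qquad
  h_j^2\leq2\sum_{i\leq j}1_{Q_i}h_i.
\end{equation}
By the first inequality and Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
  \int_{\R^d}\Big(\sum_j1_{Q_j}w_j^{1/2}\Big)^2\leq\frac1a\sum_j\int_{Q_j}(a+h_j)^2w_j.
\end{equation}

Fix $j$ and let $w:=w_j$. For any cube $R$ and $\gamma\geq1$, sparseness and \eqref{eq:Ainfty} give
\begin{equation}\label{eq:pack}
  \sum_{i:\gamma Q_i\subset R}w(\gamma Q_i)
  \leq\frac{\gamma^d}{\eta}\sum_{i:\gamma Q_i\subset R}\abs{G_{Q_i}}\ave{w}_{\gamma Q_i}
  \leq\frac{\gamma^d}{\eta}\int_RM(1_Rw)\leq\frac{\gamma^da}{\eta}w(R).
\end{equation}
If $k\leq i$ and $Q_k$ meets $Q_i$, then $Q_k\subset3Q_i$ and $3Q_k\subset5Q_i$. Thus \eqref{eq:pack} with $\gamma=1$ yields
\begin{equation*}
  \int_{Q_i}h_iw\leq\sum_{k:Q_k\subset3Q_i}w(Q_k)\leq\frac a\eta w(3Q_i).
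\end{equation*}
From this, the second inequality in \eqref{eq:count}, and \eqref{eq:pack} with $\gamma=3$, we get
\begin{equation*}
  \int_{Q_j}h_j^2w\leq2\sum_{\substack{i\leq j\\Q_i\cap Q_j\neq\varnothing}}\int_{Q_i}h_iw
  \leq\frac{2a}{\eta}\sum_{i:3Q_i\subset5Q_j}w(3Q_i)\leq\frac{2\cdot3^da^2}{\eta^2}w(5Q_j).
\end{equation*}
Since $(a+h_j)^2\leq2a^2+2h_j^2$, the $j$th integral on the right of \eqref{eq:CS} is at most $(2+4\cdot3^d\eta^{-2})a^2w_j(5Q_j)$, and the claim follows.
\end{proof}

\section{Matrix-weighted inequalities}

By a matrix weight we mean a locally integrable $W:\R^d\to\R^{n\times n}$ whose values are symmetric and positive definite a.e. The norm of $L^2(W;E^n)$ is $\Norm{W^{1/2}\vec f}{L^2(\R^d;E^n)}$. With $\abs{\ }$ denoting the operator norm of a matrix, let
\begin{equation*}
  [W,V]_{A_2}:=\sup_Q\abs{\ave{W}_Q^{1/2}\ave{V}_Q^{1/2}}^2,\qquad
  [W]_{A_\infty}:=\sup_{\vec e\in\R^n}[\vec e\cdot W\vec e\,]_{A_\infty}.
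\end{equation*}
We write $W\in A_2$ if $W^{-1}$ is also a matrix weight and $[W]_{A_2}:=[W,W^{-1}]_{A_2}<\infty$.

\begin{theorem}\label{thm:main}
Let $T$ be a Dini--Calder\'on--Zygmund operator on $L^2(\R^d;E)$, where $E$ is an arbitrary Banach space. If $W,V$ are $n\times n$ matrix weights, then
\begin{equation}\label{eq:two}
  \Norm{W^{1/2}T\vec f}{L^2(\R^d;E^n)}\leq c_T\,n\,([W,V]_{A_2}[W]_{A_\infty}[V]_{A_\infty})^{1/2}\Norm{V^{-1/2}\vec f}{L^2(\R^d;E^n)}
\end{equation}
for all $\vec f\in L^\infty_c(\R^d;E^n)$, whenever the factors on the right are finite. In particular, if $W\in A_2$, then $T$ has a bounded extension to $L^2(W;E^n)$, and
\begin{equation}\label{eq:one}
  \Norm{T}{\bddlin(L^2(W;E^n))}\leq c_T\,n\,([W]_{A_2}[W]_{A_\infty}[W^{-1}]_{A_\infty})^{1/2}\leq c_T\,n\,[W]_{A_2}^{3/2}.
\end{equation}
\end{theorem}

Estimate \eqref{eq:one} is \cite[Theorem 6.2]{Hyt}, where the dependence on $n$ is left unspecified; for $E=\R$, the two-weight form is due to \cite{NPTV}. The consequence for UMD spaces, \cite[Corollary 6.3]{Hyt}, follows as in that paper, since its deduction only consists of checking that $T$ is bounded on $L^2(\R^d;E)$.

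The second inequality in \eqref{eq:one} comes from the following known fact (see \cite[Remark 4.4]{NPTV}), whose proof we include for completeness.

\begin{lemma}\label{lem:A2}
If $W\in A_2$, then $[W]_{A_\infty}$ and $[W^{-1}]_{A_\infty}$ are at most $c_d[W]_{A_2}$.
\end{lemma}

\begin{proof}
As $[W^{-1}]_{A_2}=[W]_{A_2}$, it suffices to treat $W$. Let $w:=\vec e\cdot W\vec e$ with $\vec e\neq0$, let $R$ be a cube, and put $\vec v:=\ave{W}_R\vec e$. Then $\ave{w}_R=\vec e\cdot\vec v\leq w^{1/2}\abs{W^{-1/2}\vec v}$ a.e. Taking square roots, averaging over $R$, and using Cauchy--Schwarz twice, we find
\begin{equation*}
  \ave{w}_R\leq\ave{w^{1/2}}_R\ave{\abs{W^{-1/2}\vec v}}_R
  \leq\ave{w^{1/2}}_R\abs{\ave{W^{-1}}_R^{1/2}\vec v}
  \leq\ave{w^{1/2}}_R[W]_{A_2}^{1/2}\ave{w}_R^{1/2}.
\end{equation*}
That is, $\ave{w}_R\leq[W]_{A_2}\ave{w^{1/2}}_R^2$. On a cube $Q$, the supremum defining $M(1_Qw)$ can be restricted to cubes $R\subset Q$: a larger cube can be replaced by $Q$, and a smaller one can be translated into $Q$ so as to contain $R\cap Q$. Hence $M(1_Qw)\leq[W]_{A_2}M(1_Qw^{1/2})^2$ on $Q$, and the $L^2$ bound for $M$ finishes the proof.
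\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any constant matrix $A$, the function $\abs{W^{1/2}A}_2^2$ is the sum of the weights $\vec e\cdot W\vec e$ over the columns $\vec e$ of $A$. Therefore
\begin{equation*}
  [\abs{W^{1/2}A}_2^2]_{A_\infty}\leq[W]_{A_\infty},\qquad
  \ave{\abs{W^{1/2}A}_2^2}_R=\abs{\ave{W}_R^{1/2}A}_2^2\leq n\abs{\ave{W}_R^{1/2}A}^2.
\end{equation*}
So for any finite $\frac123^{-d}$-sparse family $\mathscr F$ and any matrices $B_Q$, Lemma \ref{lem:orth} gives
\begin{equation}\label{eq:orthW}
  \int_{\R^d}\Big(\sum_{Q\in\mathscr F}1_Q\abs{W^{1/2}B_Q}_2\Big)^2
  \leq c_d\,n[W]_{A_\infty}\sum_{Q\in\mathscr F}\abs{Q}\,\abs{\ave{W}_{5Q}^{1/2}B_Q}^2,
\end{equation}
and likewise with $V$ in place of $W$.

Let $Q_0$ be any cube containing $\supp\vec f$. We apply Proposition \ref{prop:sparse} with
\begin{equation*}
  A_Q:=\ave{V}_{5Q}^{1/2}
\end{equation*}
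and $U=W^{1/2}(x)$. It shows that, a.e.\ on $Q_0$,
\begin{equation}\label{eq:pointwise}
  \|W^{1/2}T\vec f\|\leq c_T\sum_{Q\in\mathscr S}1_Q\alpha_Q\abs{W^{1/2}A_Q}_2,\qquad
  \alpha_Q:=\fint_Q\|A_Q^{-1}\vec f\|.
\end{equation}
Let $\mathscr F\subset\mathscr S$ be finite, and put $\sigma:=\sum_{Q\in\mathscr F}\alpha_Q^2\abs{Q}<\infty$. By \eqref{eq:orthW} with $B_Q=\alpha_QA_Q$,
\begin{equation}\label{eq:first}
  \int_{\R^d}\Big(\sum_{Q\in\mathscr F}1_Q\alpha_Q\abs{W^{1/2}A_Q}_2\Big)^2\leq c_d\,n[W]_{A_\infty}[W,V]_{A_2}\,\sigma.
\end{equation}

To estimate $\sigma$, let $u:=\|V^{-1/2}\vec f\|$. The Hilbert--Schmidt norm is invariant under transposition, so $\|A_Q^{-1}\vec f\|\leq\abs{V^{1/2}A_Q^{-1}}_2\,u$. We use Cauchy--Schwarz and then \eqref{eq:orthW} for $V$ with $B_Q=\alpha_QA_Q^{-1}$, for which $\abs{\ave{V}_{5Q}^{1/2}B_Q}=\alpha_Q$:
\begin{equation*}
\begin{split}
  \sigma=\sum_{Q\in\mathscr F}\alpha_Q\int_Q\|A_Q^{-1}\vec f\|
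  &\leq\int_{\R^d}u\sum_{Q\in\mathscr F}1_Q\alpha_Q\abs{V^{1/2}A_Q^{-1}}_2\\
  &\leq\Norm{u}{L^2}\big(c_d\,n[V]_{A_\infty}\,\sigma\big)^{1/2}.
\end{split}
\end{equation*}
Thus $\sigma\leq c_d\,n[V]_{A_\infty}\Norm{u}{L^2}^2$. We insert this into \eqref{eq:first} and let $\mathscr F$ increase to $\mathscr S$. By \eqref{eq:pointwise} and monotone convergence, the $L^2(Q_0;E^n)$ norm of $W^{1/2}T\vec f$ is at most the right side of \eqref{eq:two}. Letting $Q_0$ increase to $\R^d$ proves \eqref{eq:two}.

Finally, let $W\in A_2$ and $V=W^{-1}$. By Lemma \ref{lem:A2}, estimate \eqref{eq:two} gives both bounds of \eqref{eq:one} on the subspace $L^\infty_c(\R^d;E^n)$ of $L^2(W;E^n)$. This subspace is dense, since the truncations of any $\vec f\in L^2(W;E^n)$ to the sets $\{x:\abs{x}+\|\vec f(x)\|\leq k\}$ converge to $\vec f$. If also $\vec f\in L^2(\R^d;E^n)$, they converge in that space as well, so the extension agrees with the original operator on the intersection of the two spaces.
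\end{proof}

\end{document}
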